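\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{setup}[thm]{Setting}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\vol}{vol}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\bbeta}{\boldsymbol{\beta}}
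\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title[BBY decomposition of the nef part]
{Beauville--Bogomolov--Yau decomposition\\ of the nef part of a K\"ahler generalized pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta,\bbeta)$ be a K\"ahler generalized klt pair of Calabi--Yau type. Matsumura, Wang, Wu and Zhang proved that, on a quasi-\'etale cover, the underlying pair $(X,\Delta)$ is locally constant over a Calabi--Yau variety. We prove that the nef part $\bbeta$ is locally constant as well, for a canonical choice of the flat structure. The result is a classification with a converse: up to a quasi-\'etale cover, these generalized pairs are exactly the products of a Calabi--Yau variety with the suspension, over a complex torus, of a rationally connected generalized klt pair of Calabi--Yau type. The same flat structure preserves all other generalized Calabi--Yau structures on the cover, whatever their singularities, and all positive currents representing their nef parts.

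As applications, we bound the orbits of the monodromy group by the failure of abundance for $\bbeta$, we show that the generalized pair is homogeneous over its Albanese torus, and we split twisted Ricci-flat metrics isometrically. The main tool is a gap theorem for the multiplier ideals of almost positive currents on a flat bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Overview and results}

\subsection{The main result}

A compact K\"ahler manifold with vanishing first Chern class is covered by a product of a torus, strict Calabi--Yau manifolds and holomorphic symplectic manifolds \cite{Bea83}. The same is true for klt varieties if quasi-\'etale covers are allowed \cite{HP19,BGL22}. When the anti-canonical class is only nef, a rationally connected piece appears and the product becomes a flat bundle. This was shown for projective varieties and pairs in \cite{CH19,CCM21,MW}, and for K\"ahler generalized pairs by Matsumura, Wang, Wu and Zhang.

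\begin{thm}[{\cite[Theorem~1.1]{MWWZ}}]\label{thm-old}
Let $(X,\Delta,\bbeta)$ be a K\"ahler generalized klt pair of Calabi--Yau type. Then some finite quasi-\'etale cover $(X',\Delta')$ of $(X,\Delta)$ has a locally constant fibration $(X',\Delta')\to Y$ with rationally connected fiber, where $Y$ is a compact K\"ahler klt variety with $K_Y\equiv0$.
\end{thm}

The hypothesis concerns a triple, while the conclusion concerns only the pair $(X,\Delta)$. The nef part $\bbeta$ lives on a higher bimeromorphic model of $X$, and Theorem~\ref{thm-old} does not relate this model to the fibration. It leaves open whether the generalized pairs induced on the fibers are isomorphic to each other. In fact, a flat structure on $(X',\Delta')$ need not preserve the nef part (Example~\ref{ex-bad}). The purpose of this paper is to decompose the whole triple.

We need two notions; see Section~\ref{sec-pre} for details. Let $T=V/\Lambda$ be a complex torus. Let $H$ be a connected commutative linear algebraic group, and let $\rho\colon\Lambda\to H$ be a homomorphism. The \emph{suspension} of an $H$-variety $F$ is
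\[
F_\rho:=(V\times F)/\Lambda,\qquad \lambda\cdot(z,x)=(z+\lambda,\rho(\lambda)x).
\]
We say that $H$ \emph{acts on} a projective generalized pair $(F,\Delta_F,\bbeta_F)$ if it acts on $(F,\Delta_F)$ and $\bbeta_F$ descends to an $H$-equivariant resolution $F_1\to F$. The suspension $(F,\Delta_F,\bbeta_F)_\rho$ is then obtained by suspending $F$, $\Delta_F$, and the class of $\bbeta_F$ on $F_1$.

Next, write $H=H_s\times H_u$, with $H_s$ an algebraic torus and $H_u$ a vector group. We call $\rho$ \emph{normalized} if
\begin{equation}\label{eq-normal}
\rho(\lambda)=k(\lambda)\,u(\bar\lambda),
\end{equation}
where $k\colon\Lambda\to H_s$ has relatively compact image and $u\colon\overline V\to H_u$ is $\CC$-linear. Thus the semisimple part of $\rho$ is unitary and its unipotent part is antilinear.

\begin{thm}\label{thm-main}
Let $(X,\Delta,\bbeta)$ be a K\"ahler generalized klt pair of Calabi--Yau type. Then there is a finite Galois quasi-\'etale cover $X'\to X$ on which the induced generalized pair decomposes as
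\[
(X',\Delta',\bbeta')\cong Z\times(F,\Delta_F,\bbeta_F)_\rho ,
\]
where:
\begin{itemize}
\item[$(1)$] $Z$ is a compact K\"ahler variety with canonical singularities, $K_Z\sim0$, and vanishing augmented irregularity;
\item[$(2)$] $(F,\Delta_F,\bbeta_F)$ is a projective, rationally connected generalized klt pair of Calabi--Yau type;
\item[$(3)$] $H\subset\Aut^0(F)$ is a connected commutative algebraic subgroup acting on $(F,\Delta_F,\bbeta_F)$, $T=V/\Lambda$ is a complex torus, and $\rho\colon\Lambda\to H$ is normalized with Zariski dense image.
\end{itemize}
These data are determined up to isomorphism by $(X',\Delta',\bbeta')$. Conversely, any data satisfying $(1)$--$(3)$ define a K\"ahler generalized klt pair of Calabi--Yau type.
\end{thm}

By the converse, the conclusion is a complete description: the classification up to quasi-\'etale covers is reduced to the projective rationally connected case, which we do not study here. For projective manifolds with nef anti-canonical bundle, the converse is due to M\"uller \cite{Mul1}.

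The normalized flat structure depends only on the variety $X'$. Our second theorem shows that it controls much more than the given nef part. We write $\widetilde Z\to Z$ for a resolution.

\begin{thm}\label{thm-rigid}
Let $X'=Z\times F_\rho$ be as in Theorem~\ref{thm-main}. Let $(X',D,\balpha)$ be a generalized pair, with arbitrary singularities, such that $-(K_{X'}+D+\balpha_{X'})$ is pseudo-effective.
\begin{itemize}
\item[$(1)$] The divisor $D$ is the suspension of an $H$-invariant divisor on $F$. The nef part $\balpha$ is determined by the suspension $N_\rho$ of a nef class $N$ on an $H$-equivariant resolution $F_1\to F$.
\item[$(2)$] Every closed positive current in the class $N_\rho$ on $\widetilde Z\times(F_1)_\rho$ is the suspension of a current on $F_1$ that is invariant under $\rho(\Lambda)$ and $H_u$.
\end{itemize}
\end{thm}

Part (2) says that a nef part which is a positive current decomposes as a current, and not only in cohomology. Part (1) extends the decomposition of the triple to generalized klt pairs for which $-(K_X+\Delta+\bbeta_X)$ is nef: one adds this class to $\bbeta$, applies Theorem~\ref{thm-main}, and then applies (1) to $\bbeta'$.

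\subsection{Applications of the main result}

On a suitable resolution $M\to X$, the class of $\bbeta$ is $-(K_M+B)$, where $B$ is the crepant boundary. Let $\nd(\bbeta)$ be its numerical dimension. If $B$ is a $\QQ$-divisor, put $\kappa(\bbeta):=\kappa(M,-(K_M+B))$.

By \cite[Corollary~1.4]{MWWZ}, a cover of $(X,\Delta)$ is a product when $\bbeta=0$. Our first application shows that this is the extreme case of an inequality.

\begin{cor}\label{cor-bound}
In Theorem~\ref{thm-main}, let $o$ be the dimension of a general $H$-orbit in $F$. Then
\[
o\le\nd(\bbeta)=\nd(\bbeta_F).
\]
If $B$ is a $\QQ$-divisor, then also
\[
\kappa(\bbeta)+o\le\nd(\bbeta).
\]
In particular, if $\nd(\bbeta)=0$ or $\kappa(\bbeta)=\nd(\bbeta)$, then $(X',\Delta',\bbeta')\cong Z\times T\times(F,\Delta_F,\bbeta_F)$.
\end{cor}

This also refines the Hacon--M$^{\rm c}$Kernan type bound $\kappa\le\nd\le\dim F$ of \cite{CCM21} and \cite[Corollary~1.5]{MWWZ}. The inequalities are sharp. Let $\Sigma=\PP(\OO\oplus P)$, where $P$ is a non-torsion line bundle of degree zero on an elliptic curve. For $X=\PP^a\times\Sigma^b$ and $\bbeta=-K_X$ we have $\kappa(\bbeta)=a$, $o=b$ and $\nd(\bbeta)=a+b$.

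The second application requires no cover.

\begin{cor}\label{cor-alb}
Let $(X,\Delta,\bbeta)$ be a K\"ahler generalized klt pair of Calabi--Yau type. Then the universal cover of $\Alb(X)$ acts holomorphically on $X$, preserving $\Delta$ and the class of $\bbeta$, and inducing the translation action on $\Alb(X)$. In particular, the Albanese map of $(X,\Delta)$ is locally constant.
\end{cor}

For projective klt pairs with nef anti-log-canonical divisor, see \cite{Cao19,Wan22,LX26}. For K\"ahler generalized pairs, the Albanese map was shown to be a fibration in \cite[Corollary~3.7]{MWWZ}.

The third application is the metric form of the decomposition. Let $M=\widetilde Z\times(F_1)_\rho$ be a resolution of $X'$ to which $\bbeta'$ descends, with crepant boundary $B$. A closed positive current $\Theta$ in the class of $\bbeta'_M$ determines, up to a constant factor, a measure $\vol_\Theta$ on $M$ with Ricci current $[B]+\Theta$.

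\begin{cor}\label{cor-metric}
Assume that $\vol_\Theta$ has finite mass. Then $\rho(\Lambda)$ is relatively compact. Moreover, let $\omega$ be a closed positive current with bounded potentials in a K\"ahler class of $X'$ such that $\omega^{\dim X}$ is a constant multiple of $\vol_\Theta$. Then the pullback of $\omega$ to $Z\times V\times F$ is a sum $\omega_Z+\omega_V+\omega_F$, where $\omega_Z$ is singular Ricci-flat and $\omega_V$ is flat.
\end{cor}

For smooth metrics with semipositive Ricci curvature, this goes back to \cite{DPS96,CDP15}. Projective klt varieties with semipositive anti-canonical bundle are studied in \cite{Dai26}.

\subsection{Strategy of the proof of the main result}

We use Theorem~\ref{thm-old} as an input. It allows us to write a cover of $X$ as $Z\times F_\rho$, and a change of trivialization makes $\rho$ normalized. On a high model, the nef part then has the form $\gamma_\rho-E$, where $\gamma_\rho$ is a suspended class and $E$ is an effective divisor. We have to show that $E$ is a suspension. This is done in Section~\ref{sec-rigid} in three steps.

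\smallskip\noindent
\textbf{Step 1: a Liouville theorem.} For normalized $\rho$, holomorphic sections of suspended bundles and positive currents in suspended classes are constant along $V$. For sections this is a known property of the canonical connection of a numerically flat bundle \cite{Sim92}. For currents, the prototype is \cite[Example~1.7]{DPS94}.

\smallskip\noindent
\textbf{Step 2: a gap theorem.} Step~1 does not suffice, because all positive currents in a nef class may have extra singularities which hide $E$. One has to allow a small negative part, and then the current is no longer constant. We prove that its \emph{multiplier ideal} is still exactly constant (Theorem~\ref{thm-gap}). The proof uses the positivity of direct images; its last step is in the spirit of the flatness theorem of Cao--P\u aun \cite{CP17}.

\smallskip\noindent
\textbf{Step 3: an equivariant model.} We recover $E$ from a sequence of multiplier ideals, as in the valuative theory of \cite{BFJ08}. We then show that the resulting invariant b-divisor on $F$ descends to a single equivariant resolution.

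\smallskip
Theorems~\ref{thm-main} and~\ref{thm-rigid} are proved in Section~\ref{sec-str}, and the corollaries in Section~\ref{sec-app}.

\section{Preliminaries and technical results}\label{sec-pre}

\subsection{Notation and conventions}

Varieties are normal, and resolutions are projective morphisms. We normalize $dd^c$ by $dd^c\log|z|=\delta_0$, so that the metric $e^{-2\varphi}$ has curvature $dd^c\varphi$. Pullbacks by projections are often omitted from the notation.

Generalized pairs are understood as in \cite[Definition~2.6]{MWWZ}. If $(X,\Delta,\bbeta)$ is a compact K\"ahler generalized pair, then on every sufficiently high resolution $\pi\colon M\to X$ the class of $\bbeta_M$ is nef, its pullbacks are the classes of $\bbeta$ on higher models, and
\begin{equation}\label{eq-crepant}
K_M+B+\bbeta_M\equiv\pi^*(K_X+\Delta+\bbeta_X),\qquad \pi_*B=\Delta\ge0,
\end{equation}
for a unique $\RR$-divisor $B$, the \emph{crepant boundary}. The generalized pair is klt if $(M,B)$ is sub-klt. It is of Calabi--Yau type if $K_X+\Delta+\bbeta_X\equiv0$. We identify two nef parts when they have the same class on sufficiently high resolutions. Thus a generalized pair of Calabi--Yau type is given by a sub-pair $(M,B)$ such that $\pi_*B\ge0$ and $-(K_M+B)$ is nef.

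We use three general facts from \cite[Propositions~2.9 and~2.11, Theorem~2.25]{MWWZ}. The klt and Calabi--Yau conditions pass to finite quasi-\'etale covers. The variety underlying a generalized klt pair is locally of klt type, so it has rational singularities. If it is compact, it has a finite quasi-\'etale cover which is \emph{maximally quasi-\'etale}, that is, all of whose finite quasi-\'etale covers are \'etale.

Let $F$ be a projective rationally connected variety with rational singularities. Then $F$ is simply connected and $H^i(F,\OO_F)=0$ for $i>0$. Hence $\Pic(F)=H^2(F,\ZZ)$, and $\Aut^0(F)$ is a linear algebraic group.

\subsection{Suspensions}

Let $T=V/\Lambda$ and $\rho\colon\Lambda\to H$ be as in the introduction. Let $F$ be a projective $H$-variety. An invariant divisor $D$, an invariant ideal $\fa$ and a linearized line bundle $L$ on $F$ give objects $D_\rho$, $\fa_\rho$ and $L_\rho$ on $F_\rho$. The same applies to $\rho(\Lambda)$-invariant currents. An $H$-module $R$, always algebraic and of finite dimension, gives a flat bundle $R_\rho$ on $T$. Since $H$ is commutative, $R_\rho$ is an iterated extension of flat line bundles defined by characters of $H$.

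Every line bundle on $F$ has a linearizable power \cite[Corollary~1.6]{MFK94}. In particular, $F_\rho\to T$ is projective and $F_\rho$ is K\"ahler.

\begin{lemm}\label{lem-normalize}
There is a normalized $\rho'\colon\Lambda\to H$ such that $F_\rho\cong F_{\rho'}$ over $T$.
\end{lemm}

\begin{proof}
Write $\rho=\exp\circ\,\ell|_\Lambda$ with $\ell\colon V\to\Lie H$ real linear. Let $\mathfrak k\subset\Lie H_s$ be the Lie algebra of the maximal compact subgroup, so that $\Lie H_s=\mathfrak k\oplus\sqrt{-1}\,\mathfrak k$. There is a $\CC$-linear map $c\colon V\to\Lie H$ such that the $\Lie H_s$-component of $\ell-c$ takes values in $\mathfrak k$ and its $\Lie H_u$-component is antilinear. Put $\rho'=\exp\circ(\ell-c)|_\Lambda$. The map $(z,x)\mapsto(z,\exp(-c(z))x)$ induces the isomorphism.
\end{proof}

\begin{ex}\label{ex-bad}
Let $T=\CC/\Lambda$, $X=T\times\PP^2$ and $\Delta=0$. Let $M$ be the blow-up of $X$ along $T\times\{x_0\}$, and let $\bbeta$ be determined by the nef class $-K_M$. Take a vector field $\xi$ on $\PP^2$ with $\xi(x_0)\ne0$, and put $\rho(\lambda)=\exp(\lambda\xi)$. The proof of Lemma~\ref{lem-normalize} gives $X\cong(\PP^2)_\rho$, so $\rho$ defines a flat structure as in Theorem~\ref{thm-old}. For this structure, the center of the only exceptional divisor of generalized discrepancy zero is the curve $z\mapsto(z,\exp(z\xi)x_0)$. Hence $\bbeta$ is not a suspension with respect to $\rho$.
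\end{ex}

\begin{setup}\label{setting}
Let $F$ be a projective rationally connected manifold of dimension $d$ with an action of $H$, and let $S$ be a compact K\"ahler manifold. Put
\[
p\colon U:=S\times F_\rho\longrightarrow Y:=S\times T,
\]
and fix K\"ahler forms $\omega_U$ and $\omega_Y$. Note that $K_{U/Y}=(K_F)_\rho$.
\end{setup}

The homomorphism $\rho$ extends to a homomorphism of real Lie groups $V\to H$. The map $(z,x)\mapsto(z,\rho(z)^{-1}x)$ induces a diffeomorphism
\begin{equation}\label{eq-diffeo}
U\cong Y\times F
\end{equation}
over $Y$, under which each $L_\rho$ becomes the pullback of $L$. Hence $L\mapsto c_1(L_\rho)$ extends to a linear map $\gamma\mapsto\gamma_\rho$ on $N^1(F)_\RR=H^2(F,\RR)$. Since $b_1(F)=0$, the K\"unneth formula gives
\begin{equation}\label{eq-kunneth}
H^{1,1}(U,\RR)=p^*H^{1,1}(Y,\RR)\oplus\{\gamma_\rho\mid\gamma\in N^1(F)_\RR\}.
\end{equation}
We call the classes $\gamma_\rho$ \emph{suspended}.

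\begin{lemm}\label{lem-classes}
In Setting~\ref{setting}, the following hold.
\begin{itemize}
\item[$(1)$] If $\gamma$ is nef, then $\gamma_\rho$ is nef and $\nd(\gamma_\rho)=\nd(\gamma)$.
\item[$(2)$] If $\gamma$ is ample, then $\gamma_\rho+\varepsilon\{\omega_Y\}$ is K\"ahler for every $\varepsilon>0$.
\item[$(3)$] If a sum of pseudo-effective classes on $U$ is suspended, then so is each summand.
\end{itemize}
\end{lemm}

\begin{proof}
Let $A$ be a linearized very ample line bundle on $F$. The bundle $H^0(F,A)_\rho$ is an iterated extension of numerically trivial line bundles, so it is nef \cite[Proposition~1.15]{DPS94}. Its pullback surjects onto $A_\rho$, which is therefore nef. Also $c_1(A_\rho)+C\{\omega_Y\}$ is K\"ahler for $C\gg0$. Positive linear combinations give (2), and limits give the nefness in (1). By \eqref{eq-diffeo}, $\gamma_\rho^m\neq0$ if and only if $\gamma^m\ne0$. This proves (1).

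For (3), write the summands as $\alpha_i=(\gamma_i)_\rho+p^*\eta_i$. By \eqref{eq-diffeo}, we have $p_*(\alpha_i\cdot c_1(A_\rho)^d)=(A^d)\,\eta_i$. This class is pseudo-effective because $A_\rho$ is nef. As $\sum\eta_i=0$, all $\eta_i$ vanish.
\end{proof}

\subsection{Multiplier ideals and direct images}

Let $\Theta$ be a closed $(1,1)$-current with quasi-psh local potentials $\varphi$ on a complex manifold. Its multiplier ideal $\JJ(\Theta)$ consists of the germs $f$ for which $|f|^2e^{-2\varphi}$ is integrable. Let $D$ be a prime divisor on a smooth modification. Denote by $a_D$ its log discrepancy, and by $\nu_D(\Theta)$ the generic Lelong number along $D$ of the pullback of $\Theta$. Then
\begin{equation}\label{eq-val}
\nu_D(\Theta)-a_D\le\ord_D\JJ(\Theta)\le\nu_D(\Theta).
\end{equation}
The first inequality follows from the change of variables formula and the second from the Ohsawa--Takegoshi theorem; see \cite{BFJ08,Dem12}. The Ohsawa--Takegoshi and Fubini theorems also show that multiplier ideals commute with restriction to almost every fiber of a proper submersion. They commute with pullback by a projection as well.

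\begin{thm}[{\cite{BP08,PT18}, \cite[Theorem~21.1]{HPS18}}]\label{thm-direct}
Let $p\colon U\to Y$ be a smooth projective fibration between complex manifolds, and let $\omega_Y$ be a K\"ahler form on $Y$. Let $h$ be a singular metric on a line bundle $L$ on $U$, with curvature at least $-\varepsilon p^*\omega_Y$. Assume that $\cS=p_*\bigl((K_{U/Y}+L)\otimes\JJ(h)\bigr)$ has rank $r>0$. Then $\cS$ has a singular Hermitian metric $g$ such that
\[
|s|_g^2(y)=\int_{U_y}|s|_h^2\quad\text{for almost every }y,
\]
and $\log|s^*|_{g^*}$ is $\varepsilon\omega_Y$-psh for every nonzero local section $s^*$ of $\cS^*$. The induced metric on $\det\cS$ has curvature at least $-r\varepsilon\omega_Y$.
\end{thm}

The references treat $\varepsilon=0$. The general case follows by twisting $h$ with a local potential of $\varepsilon\omega_Y$.

\subsection{Equivariant models}

If $E$ is an $\RR$-divisor on a smooth model of $F$ and $v=\ord_D$ is a divisorial valuation, then $v(E)$ denotes the coefficient of $D$ in the pullback of $E$.

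\begin{lemm}\label{lem-model}
Let a connected algebraic group $H$ act on a projective manifold $F$. Let $\mu\colon W\to F$ be a birational morphism from a projective manifold, and let $E$ be an $\RR$-divisor on $W$. Assume that the function $v\mapsto v(E)$ on divisorial valuations is $H$-invariant. Then there are an $H$-equivariant resolution $F_1\to F$ and an $H$-invariant $\RR$-divisor $E_1$ on $F_1$ with $v(E_1)=v(E)$ for all $v$.
\end{lemm}

\begin{proof}
Write $E=\sum c_iE^{(i)}$ with integral divisors $E^{(i)}$ and real numbers $c_i$ that are linearly independent over $\QQ$. Each $E^{(i)}$ satisfies the hypothesis. Finitely many equivariant resolutions are dominated by a single one, so we may assume that $E$ is integral.

Choose a divisor $G$ such that $G$ and $G+E$ are effective and their negatives are $\mu$-globally generated. The ideals $\mathfrak b=\mu_*\OO_W(-G-E)$ and $\mathfrak c=\mu_*\OO_W(-G)$ satisfy $v(E)=v(\mathfrak b)-v(\mathfrak c)$. Consider the invariant coherent ideals
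\[
\mathfrak b'=\sum_{h\in H}h^*\mathfrak b,\qquad \mathfrak c'=\sum_{h\in H}h^*\mathfrak c .
\]
Fix $v=\ord_D$, where $D$ lies on a smooth model $W'$. Pull $\mathfrak b$ back by the action map $H\times W'\to F$. Its order along $H\times D$ is at most $v(h^*\mathfrak b)$ for every $h$, with equality for general $h$. Hence $v(h^*\mathfrak b)=v(\mathfrak b')$ for general $h$, and likewise for $\mathfrak c$. By invariance,
\[
v(E)=v(h^*\mathfrak b)-v(h^*\mathfrak c)=v(\mathfrak b')-v(\mathfrak c').
\]
It remains to take an equivariant principalization of $\mathfrak b'$ and $\mathfrak c'$.
\end{proof}

\section{Rigidity in suspended classes}\label{sec-rigid}

In this section, $\rho\colon\Lambda\to H$ is normalized as in \eqref{eq-normal}.

\subsection{A Liouville theorem}

\begin{lemm}\label{lem-liouville}
Let $\psi$ be a psh function on $V\times\overline V$, possibly identically $-\infty$. If
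\begin{equation}\label{eq-growth}
\psi(z,w)\le C+C\log(1+|w-\bar z|)
\end{equation}
for some $C>0$, then $\psi$ is constant.
\end{lemm}

\begin{proof}
The subspace $\{w=\bar z\}$ is a real form of $V\times\overline V$. For $a,b$ in this subspace, the function $t\mapsto\psi(a+tb)$ is subharmonic on $\CC$. It is at most $C$ on the real axis and grows at most logarithmically. The Phragm\'en--Lindel\"of principle gives $\psi(a+\sqrt{-1}\,b)\le C$. So $\psi$ is bounded above, hence constant.
\end{proof}

\begin{lemm}\label{lem-sections}
Let $R$ be an $H$-module. Every holomorphic map $s\colon V\to R$ with $s(z+\lambda)=\rho(\lambda)s(z)$ for all $\lambda\in\Lambda$ is constant. Thus $H^0(T,R_\rho)=R^{\rho(\Lambda)}$.
\end{lemm}

\begin{proof}
Given $z$, choose $\lambda$ with $z-\lambda$ in a fixed compact fundamental domain. Then
\[
u(-w)s(z)=k(\lambda)\,u(\bar\lambda-w)\,s(z-\lambda).
\]
The operators $k(\lambda)$ are bounded, and $u$ acts on $R$ by polynomial matrices. Hence $\log|u(-w)s(z)|$ satisfies \eqref{eq-growth} and is constant. Taking $w=0$, we see that $s$ is bounded.
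\end{proof}

\begin{prop}\label{prop-current}
In Setting~\ref{setting}, assume that $\rho(\Lambda)$ is Zariski dense in $H$. Then every closed positive current $\Theta$ in a suspended class $\gamma_\rho$ is the suspension of a current on $F$ that is invariant under $\rho(\Lambda)$ and $H_u$.
\end{prop}

\begin{proof}
Write $\gamma=\sum_{i=1}^m c_iL_i$ with $c_i\in\RR$ and $L_i$ linearized and very ample. Let $\mathcal P\to F$ be the fiber product of the complements of the zero sections in the $L_i^{-1}$. A point of $\mathcal P$ is a tuple $\xi=(\xi_i)$ of nonzero vectors in the $H$-modules $H^0(F,L_i)^*$.

By the $\partial\bar\partial$-lemma, $\Theta$ is the curvature of a singular metric on $\sum c_i(L_i)_\rho$. So its pullback to $S\times V\times\mathcal P$ is $dd^c\Phi$, where $\Phi$ is a $\Lambda$-invariant psh function such that $\Phi-\sum c_i\log|\xi_i|$ descends to $S\times V\times F$. Since $S$ is compact, $\Phi$ does not depend on the first variable. For $z$ in a compact fundamental domain, we have $\Phi(z,\xi)\le C+\sum c_i\log|\xi_i|$.

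Fix $\xi$, and choose $\lambda$ as in the previous proof. Then
\[
\psi(z,w):=\Phi(z,u(w)\xi)=\Phi\bigl(z-\lambda,\ k(\lambda)^{-1}u(w-\bar\lambda)\xi\bigr).
\]
The operator $k(\lambda)^{-1}u(w-\bar\lambda)$ and its inverse are bounded by a polynomial in $|w-\bar z|$. Hence $\psi$ satisfies \eqref{eq-growth} and is constant. Therefore $\Phi$ is independent of $z$, and it is invariant under $\rho(\Lambda)$ and $u(\overline V)$. Finally, $u(\overline V)=H_u$ by density.
\end{proof}

\subsection{The gap theorem}

\begin{thm}\label{thm-gap}
In Setting~\ref{setting}, assume that $\rho(\Lambda)$ is Zariski dense in $H$. For every $\gamma\in N^1(F)_\RR$ there is $\delta>0$ with the following property. If $\Theta$ is a closed $(1,1)$-current in the class $\gamma_\rho$ and $\Theta\ge-\delta\omega_U$, then
\[
\JJ(\Theta)=\fa_\rho
\]
for an $H$-invariant ideal $\fa\subset\OO_F$.
\end{thm}

\begin{proof}
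We may assume that $\dim Y>0$, since otherwise $H$ is trivial and $U=F$.
\setcounter{step}{0}

\begin{step}[Choice of $\delta$]
Choose linearized line bundles $A$ and $L$ on $F$ such that $A$ is very ample and $L-dA-\gamma$ is ample. Put $R=H^0(F,K_F+L)$. On a compact K\"ahler manifold, the Lelong numbers of a closed positive current are bounded by a fixed multiple of its mass. So we can choose $\varepsilon>0$ with the following property:
\begin{itemize}
\item[$(*)$] for $1\le r\le\dim R$, all Lelong numbers of all closed positive currents in the class $r\varepsilon\{\omega_Y\}$ are less than $1$.
\end{itemize}
Put $\varepsilon'=\varepsilon/(d+1)$. By Lemma~\ref{lem-classes}(2), there are K\"ahler forms
\[
\omega_0\in(L-dA-\gamma)_\rho+\varepsilon'\{\omega_Y\},\qquad \omega_1\in c_1(A_\rho)+\varepsilon'\{\omega_Y\}.
\]
Choose $\delta>0$ with $\omega_0\ge2\delta\omega_U$, and let $\Theta$ be as in the statement. For $0\le i\le d$, the current
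\[
\Theta+\omega_0+(d-i)\omega_1-(d-i+1)\varepsilon'\omega_Y\ \ge\ \delta\omega_U-\varepsilon\omega_Y
\]
is the curvature of a singular metric $h_i$ on $(L-iA)_\rho$ with $\JJ(h_i)=\JJ(\Theta)$.
\end{step}

\begin{step}[Relative generation]
Over a ball in $Y$, the form $\omega_Y$ has a potential. Hence Nadel's vanishing theorem for weakly pseudoconvex K\"ahler manifolds \cite{Dem12} gives
\[
R^ip_*\bigl((K_F+L-iA)_\rho\otimes\JJ(\Theta)\bigr)=0\qquad(1\le i\le d).
\]
By relative Castelnuovo--Mumford regularity, $(K_F+L)_\rho\otimes\JJ(\Theta)$ is generated by its direct image
\[
\cS:=p_*\bigl((K_F+L)_\rho\otimes\JJ(\Theta)\bigr)\subset R_\rho .
\]
In particular, $\cS$ has rank $r\ge1$. It now suffices to prove that $\cS=R'_\rho$ for an $H$-submodule $R'\subset R$; the base ideal of $R'$ is then the required $\fa$.
\end{step}

\begin{step}[The sheaf $\cS$ is flat in codimension one]
Let $g$ be the metric on $\cS$ given by Theorem~\ref{thm-direct} for $h_0$. Let $\theta\ge-r\varepsilon\omega_Y$ be the curvature current of $\det g$. There is a nonzero morphism
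\[
\iota\colon\det\cS\to(\wedge^rR)_\rho .
\]
The target is filtered with quotients of the form $\chi_\rho$, where $\chi$ is a character of $H$. So $\det\cS$ maps nontrivially to one of these, and $\det\cS\cong\chi_\rho(-D)$ for an effective divisor $D$ on $Y$. The current $\theta+r\varepsilon\omega_Y+[D]$ lies in $r\varepsilon\{\omega_Y\}$ and dominates $[D]$. By $(*)$, we conclude that $D=0$ and that all Lelong numbers of $\theta$ are less than $1$.

Thus $\iota$ is a holomorphic section of $(\wedge^rR\otimes\chi^{-1})_\rho$ on $S\times T$. It is constant along $S$, so by Lemma~\ref{lem-sections} it is a constant vector of $\wedge^rR$. This vector is nonzero and decomposable, and $\rho(\Lambda)$ preserves the line it spans. It defines an $r$-dimensional subspace $R'\subset R$, which is $H$-invariant by density. We have $\cS\subset R'_\rho$, and this inclusion induces an isomorphism of determinants. Hence it is an equality on the locally free locus of $\cS$, whose complement has codimension at least two.
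\end{step}

\begin{step}[Equality everywhere]
By Step~3, $\cS^*=(R'_\rho)^*$. Choose a local frame of $R'_\rho$ near an arbitrary point of $Y$, and regard $g$ as a matrix defined almost everywhere. Quasi-psh functions are locally bounded above, so $g^*$ is locally bounded above. Hence $g\ge c\cdot\mathrm{Id}$ for some $c>0$, and consequently
\[
g\le c^{1-r}(\det g)\cdot\mathrm{Id}.
\]
The function $\det g$ is locally integrable by Skoda's theorem, since the Lelong numbers of $\theta$ are less than $1$. So for every local section $s$ of $R'_\rho$, the function $y\mapsto\int_{U_y}|s|^2_{h_0}$ is locally integrable. By Fubini's theorem, $s$ is a section of $(K_F+L)_\rho\otimes\JJ(h_0)$. This proves $\cS=R'_\rho$.
\end{step}
The theorem now follows from Step~2.
\end{proof}

\subsection{Nef classes on modifications}

\begin{thm}\label{thm-nef}
In Setting~\ref{setting}, assume that $\rho(\Lambda)$ is Zariski dense in $H$. Let $\mu\colon W\to U$ be a composition of blow-ups with smooth centers. Let $E$ be an effective $\RR$-divisor on $W$ such that $\mu^*\gamma_\rho-\{E\}$ is nef for some $\gamma\in N^1(F)_\RR$. Then there are an $H$-equivariant resolution $F_1\to F$ and an $H$-invariant $\RR$-divisor $E_1$ on $F_1$ such that $E$ and $(E_1)_\rho$ have the same pullback to any common resolution of $W$ and $S\times(F_1)_\rho$.
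\end{thm}

\begin{proof}
Choose an effective $\mu$-exceptional $\RR$-divisor $G$ such that $\mu^*\{\omega_U\}-\{G\}$ is K\"ahler. For each integer $j\ge1$, let $\delta_j\in(0,1]$ be a constant given by Theorem~\ref{thm-gap} for $j\gamma$. Choose a K\"ahler form
\[
\omega_j\in j\bigl(\mu^*\gamma_\rho-\{E\}\bigr)+\delta_j\bigl(\mu^*\{\omega_U\}-\{G\}\bigr).
\]
The positive current $\omega_j+[jE+\delta_jG]$ lies in a class pulled back from $U$. Hence it equals $\mu^*\Theta_j$ for a closed positive current $\Theta_j\in j\gamma_\rho+\delta_j\{\omega_U\}$. Applying Theorem~\ref{thm-gap} to $\Theta_j-\delta_j\omega_U$, we obtain $H$-invariant ideals $\fa_j$ with $\JJ(\Theta_j)=(\fa_j)_\rho$. By \eqref{eq-val},
\begin{equation}\label{eq-limit}
\ord_D(E)=\lim_{j\to\infty}\frac1j\ord_D\bigl((\fa_j)_\rho\bigr)
\end{equation}
for every prime divisor $D$ over $U$.

Choose $y\in Y$ outside a suitable set of measure zero, and identify $U_y$ with $F$ by a flat trivialization. Then $W_y$ is a projective manifold, $W_y\to F$ is birational, and the restrictions $E_y$, $G_y$ and $\Theta_{j,y}$ are defined. Moreover, $\JJ(\Theta_{j,y})=\fa_j$ for all $j$. The pullback of $\Theta_{j,y}$ to $W_y$ is the sum of a smooth form and $[jE_y+\delta_jG_y]$. So \eqref{eq-val} gives
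\[
v(E_y)=\lim_{j\to\infty}\frac1j\,v(\fa_j)
\]
for every divisorial valuation $v$ of $F$. The right-hand side is an $H$-invariant function of $v$. Lemma~\ref{lem-model} yields $F_1$ and $E_1$ such that $E_1$ and $E_y$ agree on a common resolution $F_2$ of $F_1$ and $W_y$.

Let $D$ be a prime divisor on a common resolution of $W$ and $S\times(F_1)_\rho$. Take a ball $\Omega\subset Y$ containing the image of a general point of $D$, and a flat trivialization $p^{-1}(\Omega)=\Omega\times F$. On this open set, the current $\mathrm{pr}_F^*\Theta_{j,y}$ has multiplier ideal $(\fa_j)_\rho$. Computing on $\Omega\times F_2$, we see that its generic Lelong number along $D$ is $j\ord_D((E_1)_\rho)+O(1)$. By \eqref{eq-val} once more, the limit in \eqref{eq-limit} equals $\ord_D((E_1)_\rho)$.
\end{proof}

\section{The structure theorem}\label{sec-str}

\subsection{The normal form of the underlying variety}

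A \emph{normal form} is a variety $Z\times F_\rho$ with the following properties. The factor $Z$ satisfies Theorem~\ref{thm-main}(1). The variety $F$ is projective and rationally connected, with rational singularities. The homomorphism $\rho\colon\Lambda\to\Aut^0(F)$ has connected Zariski closure $H$ and is normalized. Replacing $Z$ by a finite \'etale cover and $\Lambda$ by a sublattice of finite index gives a normal form with the same $H$.

We use the decomposition theorem \cite[Theorem~A]{BGL22}: a compact K\"ahler klt variety with $K\equiv0$ has a quasi-\'etale cover which is a product of a torus, strict Calabi--Yau varieties and irreducible holomorphic symplectic varieties. Factors of the last two kinds have no nonzero vector fields. Hence $H^0(Z,T_Z)=0$ in a normal form.

We also need a simple remark. Let $f_i\colon X_i\to Y_i$, $i=1,2$, be locally trivial fibrations with rationally connected fibers over non-uniruled compact K\"ahler varieties. Then
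\begin{equation}\label{eq-descend}
\text{every isomorphism $\Psi\colon X_1\to X_2$ descends to an isomorphism $Y_1\to Y_2$.}
\end{equation}
Indeed, $f_2\circ\Psi$ contracts a very general fiber of $f_1$. The pullback of a K\"ahler class from $Y_2$ then vanishes on every fiber of $f_1$, so every fiber is contracted. The same applies to $\Psi^{-1}$.

\begin{prop}\label{prop-form}
Let $(X,\Delta,\bbeta)$ be a K\"ahler generalized klt pair of Calabi--Yau type. Then $X$ has a finite Galois quasi-\'etale cover which is a normal form.
\end{prop}

\begin{proof}
The reduction of the monodromy to a torus in Step~1 follows \cite[Section~5.2]{MWWZ}.
\setcounter{step}{0}

\begin{step}[A cover in normal form]
Apply Theorem~\ref{thm-old} to a maximally quasi-\'etale cover of $X$. We obtain a maximally quasi-\'etale cover $X_1\to X$ and a locally constant fibration $X_1\to Y$, with fiber $F$ and monodromy $\rho\colon\pi_1(Y)\to\Aut(F)$. These properties are preserved by finite quasi-\'etale base changes of $Y$. The fiber $F$ is K\"ahler and Moishezon with rational singularities, so it is projective \cite{Nam02}.

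The monodromy fixes the restriction $\alpha\in H^2(F,\RR)=N^1(F)_\RR$ of a K\"ahler class of $X_1$. Let $A$ be ample on $F$, and choose $C$ with $C\alpha-A$ nef. The monodromy orbit of $A$ lies in the compact set of nef classes $x$ for which $C\alpha-x$ is nef. So this orbit is finite in $\Pic(F)$. The stabilizer of $A$ in $\Aut(F)$ is a linear algebraic group. Thus, after a finite \'etale base change, $\rho$ takes values in $\Aut^0(F)$.

By the decomposition theorem, we may assume that $Y=Z\times T$, with $Z$ as in Theorem~\ref{thm-main}(1). Linear representations of the fundamental group of a compact K\"ahler manifold of Kodaira dimension zero have virtually abelian image \cite[Theorems~5.1 and~7.8]{Cam04}. Applied to $\widetilde Z$, this shows that $\rho(\pi_1(Z))$ is virtually abelian. It is then finite, because every subgroup of finite index in $\pi_1(Z)$ has finite abelianization. After replacing $Z$ by an \'etale cover, we get $X_1=Z\times F_\rho$ with $\rho\colon\Lambda\to\Aut^0(F)$.

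Pass to a sublattice so that the Zariski closure of $\rho(\Lambda)$ is connected, and apply Lemma~\ref{lem-normalize}. Pass to a sublattice again so that the new Zariski closure $H$ is connected. By the Jordan decomposition, $\rho$ is normalized as a map to $H$. Thus $X_1$ is a normal form.
\end{step}

\begin{step}[A Galois cover]
The Galois closure $X_2\to X$ of $X_1\to X$ is quasi-\'etale, hence \'etale over $X_1$. It corresponds to a subgroup $\Pi$ of finite index in $\pi_1(X_1)=\pi_1(Z)\times\Lambda$, and it is the base change of $X_1$ by an \'etale cover $Y_2\to Z\times T$. Put
\[
\Pi_0=(\Pi\cap\pi_1(Z))\times(\Pi\cap\Lambda).
\]
The first factor is the kernel of $\Pi\to H_1(Y_2,\QQ)$. Since $H^0(Y_2,T_{Y_2})=V$, we have $\Aut^0(Y_2)=V/(\Pi\cap\Lambda)$. So the second factor is the image of $\pi_1(\Aut^0(Y_2))$ in $\Pi$. Hence $\Pi_0$ is normal in $\Pi$ and is preserved by all automorphisms of $Y_2$. By \eqref{eq-descend}, every automorphism of $X_2$ lifts to the cover $X'$ defined by $\Pi_0$.
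\end{step}
Therefore $X'\to X$ is Galois, and $X'$ is a normal form.
\end{proof}

\begin{prop}\label{prop-unique}
Every isomorphism $Z\times F_\rho\to Z'\times F'_{\rho'}$ of normal forms is induced by a map
\[
(\zeta,z,x)\longmapsto(a(\zeta),b(z),c(x)).
\]
Here $a\colon Z\to Z'$ and $c\colon F\to F'$ are isomorphisms, and $b\colon V\to V'$ is an affine isomorphism. Its linear part $b_0$ satisfies $b_0\Lambda=\Lambda'$ and $\rho'(b_0\lambda)=c\rho(\lambda)c^{-1}$.
\end{prop}

\begin{proof}
By \eqref{eq-descend}, the isomorphism descends to $Z\times T\to Z'\times T'$. It descends further to the Albanese tori $T\to T'$, which gives $b$. Since $\Aut^0(Z)$ is trivial, the $Z'$-component does not depend on $z$. So the isomorphism is induced by
\[
(\zeta,z,x)\longmapsto\bigl(a(\zeta),b(z),c(\Phi(\zeta,z)x)\bigr),
\]
where $c$ is an isomorphism and $\Phi\colon Z\times V\to\Aut^0(F)\subset\mathrm{GL}_m(\CC)$ is holomorphic. As $Z$ is compact, $\Phi$ depends only on $z$. With $\rho''(\lambda)=c^{-1}\rho'(b_0\lambda)c$, we have
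\[
\Phi(z+\lambda)=\rho''(\lambda)\Phi(z)\rho(\lambda)^{-1}.
\]
The homomorphism $(\rho'',\rho)\colon\Lambda\to c^{-1}H'c\times H$ is normalized, because $b_0$ is $\CC$-linear. Lemma~\ref{lem-sections}, applied to the space of $m\times m$ matrices, shows that $\Phi$ is constant. We absorb it into $c$.
\end{proof}

\subsection{Decomposition of the nef part}

\begin{proof}[Proof of Theorem~\ref{thm-rigid}]
The proof applies to any normal form $X'=Z\times F_\rho$. Let $F_0\to F$ be an $H$-equivariant resolution. Consider
\[
W\xrightarrow{\ \mu\ }U:=\widetilde Z\times(F_0)_\rho\longrightarrow U_0:=Z\times(F_0)_\rho\longrightarrow X',
\]
where $\mu$ is a composition of blow-ups with smooth centers such that $\balpha$ descends to $W$. Let $\sigma\colon W\to U_0$ be the induced map. Note that $K_{U_0}\cong(K_{F_0})_\rho$.

Let $B_W$ be the crepant boundary of $(X',D,\balpha)$ on $W$. The prime divisors of $U_0$ that are exceptional over $X'$ are suspensions of exceptional divisors of $F_0\to F$. Hence $\sigma_*B_W=\widetilde D+(B_0)_\rho$, where $\widetilde D$ is the strict transform of $D$ and $B_0$ is exceptional over $F$. Put
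\begin{equation}\label{eq-E}
E:=K_{W/U_0}+B_W-\sigma^*(B_0)_\rho,\qquad\gamma:=-(K_{F_0}+B_0).
\end{equation}
Let $P$ be the pullback to $U$ of the pseudo-effective class $-(K_{X'}+D+\balpha_{X'})$. Then \eqref{eq-crepant} becomes
\begin{equation}\label{eq-sum}
\{\balpha_W\}+\{E\}+\mu^*P=\mu^*\gamma_\rho .
\end{equation}
Both $P$ and $\gamma_\rho$ are pulled back from $U_0$, so $-E$ is $\sigma$-nef. Since $\sigma_*E=\widetilde D\ge0$, the negativity lemma \cite[Lemma~1.3]{Wan21} gives $E\ge0$.

Pushing \eqref{eq-sum} forward to $U$ writes $\gamma_\rho$ as a sum of three pseudo-effective classes. By Lemma~\ref{lem-classes}(3), $P=\gamma'_\rho$ for some $\gamma'$. Thus
\[
\{\balpha_W\}=\mu^*(\gamma-\gamma')_\rho-\{E\},
\]
and this class is nef. Theorem~\ref{thm-nef} gives an equivariant resolution $\tau\colon F_1\to F_0$ and an invariant divisor $E_1$ whose suspension agrees with $E$ on a common resolution. Therefore $\balpha$ is determined by $N_\rho$, where
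\[
N=\tau^*(\gamma-\gamma')-E_1 .
\]
The class $N$ is nef, as one sees by restricting to a general fiber of the common resolution over $\widetilde Z\times T$. The divisor $D$ is the pushforward of $E$ to $X'$, so it is the suspension of the pushforward of $E_1$ to $F$. This proves (1). Assertion (2) follows from Proposition~\ref{prop-current}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $X'=Z\times F_\rho$ be the cover given by Proposition~\ref{prop-form}. Apply the previous proof to $(D,\balpha)=(\Delta',\bbeta')$, for which $\gamma'=0$. Define an $H$-invariant divisor $B_1$ on $F_1$ by
\[
K_{F_1}+B_1=\tau^*(K_{F_0}+B_0)+E_1 .
\]
Then $N=-(K_{F_1}+B_1)$ is nef. The pushforward $\Delta_F$ of $B_1$ to $F$ satisfies $\Delta'=(\Delta_F)_\rho$, so it is effective. Hence $(F_1,B_1)$ defines a generalized pair $(F,\Delta_F,\bbeta_F)$ of Calabi--Yau type on which $H$ acts, and
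\[
(X',\Delta',\bbeta')=Z\times(F,\Delta_F,\bbeta_F)_\rho .
\]
By \eqref{eq-E}, the crepant boundary of $(X',\Delta',\bbeta')$ on $M=\widetilde Z\times(F_1)_\rho$ is
\begin{equation}\label{eq-B}
B=(B_1)_\rho-K_{\widetilde Z/Z},\qquad\text{so that}\qquad K_M+B=(K_{F_1}+B_1)_\rho .
\end{equation}
Since $(M,B)$ is sub-klt, so is $(F_1,B_1)$. This proves the existence of the decomposition.

By Proposition~\ref{prop-unique}, the variety $X'$ determines $Z$, $T$, $F$ and $\rho$. The divisor $\Delta_F$ and the nef part $\bbeta_F$ are recovered by restriction to a general fiber. This proves uniqueness.

Conversely, let data satisfying (1)--(3) be given. The variety $Z\times F_\rho$ is compact K\"ahler. Choose an equivariant log resolution $F_1$ to which $\bbeta_F$ descends, with crepant boundary $B_1$, and a log resolution $\widetilde Z$. Define $M$ and $B$ as in \eqref{eq-B}. Then $(M,B)$ is sub-klt, and $B$ pushes forward to $(\Delta_F)_\rho\ge0$. The class $-(K_M+B)$ is nef by Lemma~\ref{lem-classes}(1). So $(M,B)$ defines a K\"ahler generalized klt pair of Calabi--Yau type.
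\end{proof}

\section{Applications of the decomposition}\label{sec-app}

We keep the notation $M$, $B$, $F_1$, $B_1$ and $N=-(K_{F_1}+B_1)$ from the last proof.

\subsection{The size of the monodromy}

\begin{proof}[Proof of Corollary~\ref{cor-bound}]
The invariants $\nd$ and $\kappa$ do not change under generically finite pullback, so we may compute them on $M$. Lemma~\ref{lem-classes}(1) gives $\nd(\bbeta)=\nd(N)=\nd(\bbeta_F)$.

Let $Q$ be a smooth projective model of the field $\CC(F)^H$. After replacing $F_1$ by a higher equivariant resolution, the rational quotient is a fibration $q\colon F_1\to Q$. By Rosenlicht's theorem, a general fiber $O$ is a projective manifold of dimension $o$ with a dense open orbit $O^\circ$. This orbit is isomorphic to a quotient group of $H$, so it is affine.

Suppose that $o>0$. Take vector fields $\xi_1,\dots,\xi_o$ from $\Lie H$ that form a frame on $O^\circ$. The section $\xi_1\wedge\dots\wedge\xi_o$ of $-K_O$ vanishes exactly on $O\setminus O^\circ$, since the orbits there have smaller dimension. The divisor $B_1|_O$ is invariant, so it is supported in $O\setminus O^\circ$, and its coefficients are less than $1$. Hence $N|_O=-K_O-B_1|_O$ is $\RR$-linearly equivalent to an effective divisor whose support is all of $O\setminus O^\circ$. Such a divisor is big because $O^\circ$ is affine. Thus
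\begin{equation}\label{eq-big}
N^o\cdot O>0,
\end{equation}
which is also true for $o=0$. In particular, $\nd(N)\ge o$.

Now let $B$ be a $\QQ$-divisor. We may assume that $\kappa:=\kappa(\bbeta)\ge1$. By \eqref{eq-B} and Lemma~\ref{lem-sections}, for divisible $m$ we have
\[
H^0(M,-m(K_M+B))=H^0(F_1,mN)^H ;
\]
compare \cite{Mul2} for ordinary projective pairs. Choose $m$ such that these sections define a map with $\kappa$-dimensional image. Their ratios are $H$-invariant. So, after replacing $Q$ and $F_1$ by higher models, the moving part of this linear system is $q^*D$, where $D$ is a base point free divisor on $Q$ with $D^\kappa\not\equiv0$. The divisor $mN-q^*D$ is linearly equivalent to an effective one. Let $A$ be ample on $Q$. Since $N$, $q^*D$ and $q^*A$ are nef, \eqref{eq-big} gives
\[
(mN)^{\kappa}\cdot N^o\cdot q^*A^{\dim Q-\kappa}\ \ge\ q^*\bigl(D^\kappa\cdot A^{\dim Q-\kappa}\bigr)\cdot N^o>0 .
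\]
Hence $\nd(N)\ge\kappa+o$.

If $\nd(\bbeta)=0$ or $\kappa(\bbeta)=\nd(\bbeta)$, then $o=0$. The connected group $H$ acts faithfully on $F$, so it is trivial.
\end{proof}

\subsection{The Albanese map}

\begin{proof}[Proof of Corollary~\ref{cor-alb}]
Write $X=X'/G$ with $X'$ as in Theorem~\ref{thm-main}. The group $V$ acts on $X'$ and on $M$ by translation in the variable $z$. This action preserves $B$, and hence $\Delta'$ and the class of $\bbeta'$.

The group $G$ acts $\CC$-linearly on $V=H_1(X',\RR)$. By Proposition~\ref{prop-unique}, conjugation by $g\in G$ carries the translation by $v$ to the translation by $gv$. So the action of $V^G$ descends to $X$, where it preserves $\Delta$ and the class of $\bbeta$.

Since $X$ has rational singularities, the universal cover of $\Alb(X)$ is $H_1(X,\RR)$, which is the space of coinvariants $V_G$. The map $X'\to\Alb(X)$ factors through a map $T\to\Alb(X)$ whose linear part is the projection $V\to V_G$. This projection restricts to an isomorphism on $V^G$, which proves the first assertion. If $X_0$ is a fiber of the Albanese map, then the action map $V^G\times X_0\to X$ exhibits $(X,\Delta)$ as locally constant over $\Alb(X)$.
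\end{proof}

\subsection{Isometric splitting}

We use the following fact \cite[Theorems~A and~B]{BEGZ10}. On a compact K\"ahler manifold, let $\alpha$ be a big class with a smooth semipositive representative. Let $\mathrm{m}$ be a positive measure of mass $\alpha^n$ with density in $L^q$ for some $q>1$, where $n$ is the dimension. Then $\alpha$ contains a unique closed positive current $\omega$ with bounded potentials such that $\omega^n=\mathrm m$.

\begin{proof}[Proof of Corollary~\ref{cor-metric}]
By Theorem~\ref{thm-rigid}(2), $\Theta$ is the suspension of a current $\Theta_F$ on $F_1$ that is invariant under $\rho(\Lambda)$ and $H_u$. Let $\vol_F$ be a measure on $F_1$ with Ricci current $[B_1]+\Theta_F$. Let $\vol_Z$ be the measure defined by a generator of $K_Z$, and let $\vol_V$ be Lebesgue measure. The pullback of $\vol_\Theta$ to $\widetilde Z\times V\times F_1$ is
\[
e^{f}\,\vol_Z\otimes\vol_V\otimes\vol_F ,
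\]
where $f$ is pluriharmonic, hence a function of $z$ alone. By Fubini's theorem, $\vol_F$ has finite mass. An element of $H$ preserving $\Theta_F$ multiplies $\vol_F$ by a constant, which must be $1$. Therefore $f$ is $\Lambda$-periodic, and so it is constant.

Suppose that $H_u$ contains an element $h\ne1$. For every $x\in F_1$, the sequence $h^jx$ converges to a fixed point of $h$, because the orbit map of the additive group through $h$ extends to $\PP^1$. By Poincar\'e recurrence, the finite invariant measure $\vol_F$ is supported on the fixed locus of $h$. This is impossible, so $H_u=1$ and the closure $K$ of $\rho(\Lambda)$ is compact.

By \eqref{eq-kunneth} and $b_1(\widetilde Z)=0$, the pullback of $\{\omega\}$ to $M$ has the form $\alpha_Z+\alpha_T+(\alpha_F)_\rho$. Restricting to slices, we see that $\alpha_Z$ and $\alpha_F$ are pullbacks of K\"ahler classes on $Z$ and $F$. By Borel's theorem, $H$ has a fixed point on $F_1$. It gives a copy of $T$ in $M$ which embeds in $X'$ and on which $(\alpha_F)_\rho$ vanishes. Hence $\alpha_T$ is K\"ahler.

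By strong openness \cite{GZ15}, $\vol_F$ has density in $L^q$ for some $q>1$. Let $\omega_Z\in\alpha_Z$ and $\omega_F\in\alpha_F$ be the currents with bounded potentials whose Monge--Amp\`ere measures are multiples of $\vol_Z$ and $\vol_F$. Let $\omega_V\in\alpha_T$ be the flat form. By uniqueness, $\omega_F$ is $K$-invariant. By averaging over $K$, it is the curvature of a $K$-invariant metric on a linearized $\RR$-line bundle, so its suspension lies in $(\alpha_F)_\rho$. The current $\omega_Z+\omega_V+(\omega_F)_\rho$ on $M$ has bounded potentials. It has the same class and the same Monge--Amp\`ere measure as the pullback of $\omega$. By uniqueness, the two currents coincide.
\end{proof}

\begin{thebibliography}{BEGZ10}

\bibitem[BGL22]{BGL22} B.~Bakker, H.~Guenancia and C.~Lehn, \emph{Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties}, Invent. Math. \textbf{228} (2022).

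\bibitem[Bea83]{Bea83} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983).

\bibitem[BP08]{BP08} B.~Berndtsson and M.~P\u aun, \emph{Bergman kernels and the pseudoeffectivity of relative canonical bundles}, Duke Math. J. \textbf{145} (2008).

\bibitem[BEGZ10]{BEGZ10} S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010).

\bibitem[BFJ08]{BFJ08} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Valuations and plurisubharmonic singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008).

\bibitem[Cam04]{Cam04} F.~Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier \textbf{54} (2004).

\bibitem[CCM21]{CCM21} F.~Campana, J.~Cao and S.~Matsumura, \emph{Projective klt pairs with nef anti-canonical divisor}, Algebr. Geom. \textbf{8} (2021).

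\bibitem[CDP15]{CDP15} F.~Campana, J.-P.~Demailly and T.~Peternell, \emph{Rationally connected manifolds and semipositivity of the Ricci curvature}, in Recent advances in algebraic geometry, Cambridge Univ. Press, 2015.

\bibitem[Cao19]{Cao19} J.~Cao, \emph{Albanese maps of projective manifolds with nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019).

\bibitem[CH19]{CH19} J.~Cao and A.~H\"oring, \emph{A decomposition theorem for projective manifolds with nef anticanonical bundle}, J. Algebraic Geom. \textbf{28} (2019).

\bibitem[CP17]{CP17} J.~Cao and M.~P\u aun, \emph{Kodaira dimension of algebraic fiber spaces over abelian varieties}, Invent. Math. \textbf{207} (2017).

\bibitem[Dai26]{Dai26} L.~Dailly, \emph{Klt varieties with semipositive anticanonical bundle: symmetric tensors, holonomy and structure}, arXiv:2610.37002.

\bibitem[Dem12]{Dem12} J.-P.~Demailly, \emph{Analytic methods in algebraic geometry}, International Press, 2012.

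\bibitem[DPS94]{DPS94} J.-P.~Demailly, T.~Peternell and M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994).

\bibitem[DPS96]{DPS96} J.-P.~Demailly, T.~Peternell and M.~Schneider, \emph{Compact K\"ahler manifolds with Hermitian semipositive anticanonical bundle}, Compositio Math. \textbf{101} (1996).

\bibitem[GZ15]{GZ15} Q.~Guan and X.~Zhou, \emph{A proof of Demailly's strong openness conjecture}, Ann. of Math. \textbf{182} (2015).

\bibitem[HPS18]{HPS18} C.~Hacon, M.~Popa and C.~Schnell, \emph{Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u aun}, Contemp. Math. \textbf{712} (2018).

\bibitem[HP19]{HP19} A.~H\"oring and T.~Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. \textbf{216} (2019).

\bibitem[LX26]{LX26} Z.~Li and J.~Xu, \emph{Automorphism groups and homogeneous fibrations on projective varieties with nef anticanonical divisors}, arXiv:2609.09976.

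\bibitem[MW]{MW} S.~Matsumura and J.~Wang, \emph{Structure theorem for projective klt pairs with nef anti-canonical divisor}, arXiv:2105.14308.

\bibitem[MWWZ]{MWWZ} S.~Matsumura, J.~Wang, X.~Wu and Q.~Zhang, \emph{Beauville--Bogomolov--Yau decomposition for K\"ahler generalized pairs}, arXiv:2506.23218.

\bibitem[M\"ul25a]{Mul1} N.~M\"uller, \emph{Locally constant fibrations and positivity of curvature}, Bull. Lond. Math. Soc. (2025).

\bibitem[M\"ul25b]{Mul2} N.~M\"uller, \emph{Two nonvanishing results concerning the anti-canonical bundle}, Nagoya Math. J. (2025).

\bibitem[MFK94]{MFK94} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[Nam02]{Nam02} Y.~Namikawa, \emph{Projectivity criterion of Moishezon spaces and density of projective symplectic varieties}, Internat. J. Math. \textbf{13} (2002).

\bibitem[PT18]{PT18} M.~P\u aun and S.~Takayama, \emph{Positivity of twisted relative pluricanonical bundles and their direct images}, J. Algebraic Geom. \textbf{27} (2018).

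\bibitem[Sim92]{Sim92} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{75} (1992).

\bibitem[Wan21]{Wan21} J.~Wang, \emph{On the Iitaka conjecture $C_{n,m}$ for K\"ahler fibre spaces}, Ann. Fac. Sci. Toulouse Math. \textbf{30} (2021).

\bibitem[Wan22]{Wan22} J.~Wang, \emph{Structure of projective varieties with nef anticanonical divisor: the case of log terminal singularities}, Math. Ann. \textbf{384} (2022).

\end{thebibliography}

\end{document}
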